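\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\setcitestyle{aysep={}}
\newtheorem{proposition}{Proposition}[section]
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Efficient Estimation of Time-Varying Causal Effect Moderation in Mobile Health}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Micro-randomized trials are used to learn how the effect of a mobile treatment varies with a few chosen moderators. Weighted and centered least squares estimates such effects at the root-$n$ rate. The smallest attainable variance has been derived only for the proximal effect, under working assumptions that exclude carryover and correlation over time. This paper gives the semiparametric efficiency bound without those assumptions, for arbitrary moderators, any collection of lags and limited availability. For continuous responses only positivity, fourth moments and identification are required. A closed-form estimator attains the bound at every distribution in the model. Both results extend to parametric treatment probabilities and, under a variance condition, to bounded responses with an identity or log link. The efficiency lost by existing estimators can be exponential in the number of treatment occasions, and we determine the exact exponential rate.
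\end{abstract}

\section{Introduction}

Mobile health interventions use phones and wearable devices to offer brief treatments many times a day. In a micro-randomized trial (MRT; \citealp{klasnja}) each of these treatments is randomized with a known probability. Investigators then ask how the effect of one treatment on a later response depends on a few features of the participant's history. \citet{boruvka} defined these moderated effects, now called causal excursion effects. Their main result (Proposition~3.1) is that a weighted and centered least squares (WCLS) estimator is consistent and asymptotically normal, whether or not its working model for the response is correct. Since participants are costly to enroll, it matters how far the variance of this estimator can be reduced.

When the moderator is the whole history, the problem belongs to the theory of structural nested mean models \citep{robins94,qian}. For general moderators, \citet{shi} improve on WCLS by using flexible response regressions. \citet{cheng} add inverse variance weights and obtain the strongest efficiency result that we know of. It gives the bound for the proximal effect under two working assumptions: earlier treatments do not affect later moderators, availability, treatments or responses, and the estimating functions from different occasions are uncorrelated. In their Section~3.1 they leave the general bound open, conjecture that it involves correlations across time, and identify the obstacle, which is that the moderators at different occasions are not nested.

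The same obstacle is familiar for conditional moment restrictions. The bound is explicit for one conditioning variable or for nested ones \citep{chamberlain87,chamberlain92,aichen}. For non-nested variables, \citet{hristache} express it as a limit of bounds for finitely many moments, under an assumption that supplies bounded functions dual to the residuals. Our variational formula has the form that their theory predicts. The difficulty is to construct submodels that satisfy all of the restrictions exactly; see also \citet{nabi}, where the analogous question for several nested Markov constraints is left open.

This paper makes three contributions. The first is the efficiency bound in the model of \citet{boruvka}, with no working assumption and no nondegeneracy condition. The second is an estimator that attains it throughout the model, without smoothness or rate conditions on any regression function. The estimator is a regularized method of moments of the kind introduced by \citet{carrasco} and developed with kernels by \citet{bennett}. The latter authors assume a single conditioning variable, bounded residuals and a conditional covariance bounded away from singularity; our analysis needs none of these. The third contribution is a sharp limit on the information in a trial with $T$ occasions, which shows how large the gain over existing estimators can be.

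We first set out the model, and then give the bound, the estimator, their extensions and two exact examples. All proofs are in the Supplement.

\section{Lagged Treatment Effects}

\subsection{Notation and Data}

We observe $n$ independent copies of $O=(X_1,A_1,Y_2,X_2,\dots,X_T,A_T,Y_{T+1})$, with $T$ fixed. The treatments $A_t$ are binary and the responses $Y_{t+1}$ are real. The measurements $X_t$ range over a Borel subset of a Euclidean space and include an availability indicator $I_t$, for which the value $0$ is allowed. If $I_t=0$ then $A_t=0$. Let $H_t$ be everything observed before $A_t$, and put $H_{T+1}=O$ and $G_t=(H_t,A_t)$, with $G_0$ constant. Sample averages are denoted by $\Pn$.

Fix a collection of lags $k\ge1$. We write $j=(k,t)$ for a lag in this collection and an occasion $t\le T-k+1$. The moderator $S_j$ is any measurable vector function of $H_t$, and we append $I_t$ to it.

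\subsection{Moderated Treatment Effects}

Under consistency and sequential randomization, the lag $k$ effect at occasion $t$ is the left side of \eqref{eq:model} below \citep{boruvka}. We assume the following.
\begin{enumerate}[label=A\arabic*,leftmargin=*]
\item For known functions $f_j$ and some $\beta\in\R^p$, on $\{I_t=1\}$,
\begin{equation}\label{eq:model}
\E\bigl[\E(Y_{t+k}\mid H_t,A_t=1)-\E(Y_{t+k}\mid H_t,A_t=0)\mid S_j\bigr]=f_j(S_j)^\top\beta .
\end{equation}
\item The probability $p_t=\Pr(A_t=1\mid H_t)$ is a known function of $H_t$, bounded away from $0$ and $1$ when $I_t=1$.
\item With $F_j=I_tf_j(S_j)$ and $\Lambda=1+\sum_\ell|Y_\ell|+\sum_j|F_j|$, we have $\E\Lambda^4<\infty$, and $\E\sum_jF_jF_j^\top$ is invertible.
\end{enumerate}
These are the conditions used for WCLS, with positivity and the moments of $f_j$ made explicit. Separate coefficients for each lag are obtained by padding $f_j$ with zeros. Let $\mathcal M$ be the set of all laws satisfying A1--A3. The true law is $P$ and its parameter is $\beta^*$.

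Define
\[
C_t=A_t-p_t,\qquad \xi_t=\frac{I_tC_t}{p_t(1-p_t)},\qquad R_j(\beta)=\xi_tY_{t+k}-F_j^\top\beta,
\]
with $\xi_t=0$ when $I_t=0$. Then A1 and A2 say that
\begin{equation}\label{eq:restr}
\E[R_j(\beta)\mid S_j]=0\ \text{ for all } j,\qquad \E[C_t\mid H_t]=0\ \text{ for all } t.
\end{equation}
We omit the argument of $R_j$ when it is the true value.

\section{Efficiency Bound}\label{sec:bound}

For bounded functions $d=(d_j)$ and $h=(h_t)$, consider the estimating function
\[
g_{d,h}=\sum_jd_j(S_j)R_j+\sum_th_t(H_t)C_t,\qquad\text{with slope}\qquad m(d)=\E\sum_jd_j(S_j)F_j\in\R^p .
\]
Let $\mathcal N$ be the closure in $L_2(P)$ of the functions $g_{d,h}$ with $m(d)=0$. The coordinates of
\[
\varphi_0=\Bigl(\E\sum_j\frac{F_jF_j^\top}{1+|F_j|}\Bigr)^{-1}\sum_j\frac{F_jR_j}{1+|F_j|}
\]
are estimating functions whose slopes are the coordinate vectors. Let $\varphi^*$ be $\varphi_0$ minus its coordinatewise projection on $\mathcal N$, and let $V^*=\E[\varphi^*\varphi^{*\top}]$. Finally put
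\begin{equation}\label{eq:psi}
\Psi(d)=g_{d,0}-\sum_{t=1}^T\bigl\{\E[g_{d,0}\mid G_t]-\E[g_{d,0}\mid H_t]\bigr\}.
\end{equation}

A \emph{path with score $s$} is a family $P_\eps\in\mathcal M$, $\eps\downarrow0$, with parameters $\beta_\eps\to\beta^*$, such that
\[
\int\Bigl(\frac{\sqrt{dP_\eps}-\sqrt{dP}}{\eps}-\frac s2\sqrt{dP}\Bigr)^2\to0,\qquad \limsup_{\eps\downarrow0}\E_{P_\eps}\Lambda^4<\infty .
\]
Some moment bound is unavoidable here, even for estimating a single mean \citep{bahadur}. An estimator $\hat\beta$ is \emph{regular} if $\sqrt n(\hat\beta-\beta_{1/\sqrt n})$ has the same limit law under $P_{1/\sqrt n}$ for every path.

\begin{proposition}\label{prop:bound}
Assume A1--A3. The scores of paths are exactly the mean zero functions in $L_2(P)$ orthogonal to $\mathcal N$, and along every path $\beta_\eps=\beta^*+\eps\E[\varphi^*s]+o(\eps)$. Hence $\varphi^*$ is the efficient influence function, and the limit law of any regular estimator is the convolution of $\mathrm N(0,V^*)$ with another distribution. For every $c\in\R^p$,
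\begin{equation}\label{eq:var}
c^\top V^*c=\inf\{\E\Psi(d)^2: m(d)=c\}.
\end{equation}
\end{proposition}

Under two further conditions, the bound is determined by one linear equation.

\begin{proposition}\label{prop:instr}
Assume also that each $\Var(Y_\ell\mid G_{\ell-1})$ is bounded away from zero and each $\E[R_j^2\mid S_j]$ is bounded. Then there are unique square integrable $\R^p$-valued functions $d_j^*(S_j)$, vanishing when $I_t=0$, such that
\begin{equation}\label{eq:normal}
\E[R_j\Psi(d^*)\mid S_j]=F_j\quad\text{for all } j.
\end{equation}
Moreover $V^*=(\E\sum_jd_j^*F_j^\top)^{-1}$ and $\varphi^*=V^*\Psi(d^*)$.
\end{proposition}

\noindent\underline{Remarks}
\begin{enumerate}
\item Proposition~\ref{prop:bound} allows degenerate responses and a singular $V^*$. If the moderators take finitely many values, \eqref{eq:var} is a finite generalized least squares problem and \eqref{eq:normal} is a finite linear system.

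\item For the proximal effect alone ($k=1$, so that $j$ is indexed by $t$), set
\[
e_t=\xi_t\{Y_{t+1}-\E(Y_{t+1}\mid G_t)\},\qquad \delta_t=\E[R_t\mid H_t].
\]
Thus $\delta_t$ is the part of the treatment effect that the moderators leave unexplained. Evaluating \eqref{eq:psi} term by term gives
\begin{equation}\label{eq:lag1}
\Psi(d)=\sum_td_t(e_t+\delta_t)-\sum_tC_t\sum_{u>t}\bigl\{\E[d_u\delta_u\mid H_t,A_t=1]-\E[d_u\delta_u\mid H_t,A_t=0]\bigr\}.
\end{equation}
\citet{shi} and \citet{cheng} use only the first sum; the latter take $d_t=F_t/\E[(e_t+\delta_t)^2\mid S_t]$. This solves \eqref{eq:normal} if all $\delta_t$ vanish. In general there are two further sources of information. One is correlation between occasions, as \citet{cheng} conjectured. The other is the second sum, which reflects the influence of a treatment on the \emph{effects} of later treatments.

\item The operation in \eqref{eq:psi} subtracts the projection on the treatment scores, a device due to \citet{rr}. \citet{guo} recommend it for the treatments given between $A_t$ and the response. Formula \eqref{eq:lag1} shows that the treatments before $A_t$ must be included as well.

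\item The influence function of WCLS has the form $g_{d,h}$, with $d$ and $h$ possibly unbounded. Indeed its weight times its centered treatment equals $\tilde p_t(1-\tilde p_t)\xi_t$, where $\tilde p_t$ is its numerator probability, and $\xi_tC_t=I_t+(1-2p_t)\xi_t$. Its instruments $d_j$ are linear transforms of $\tilde p_t(1-\tilde p_t)F_j$.

\item Suppose that the model instead imposes $I_t\equiv1$. Proposition~\ref{prop:bound} remains true if $|f_j(S_j)|$ is at most a constant times $\Lambda_X+\sum_\ell|Y_\ell|$, for some function $\Lambda_X$ of $(X_1,\dots,X_T)$ with a finite fourth moment.
\end{enumerate}

\section{Estimation}\label{sec:est}

List the residuals $R_j(\beta)$ and $C_t$ in \eqref{eq:restr} as $\rho_r(\beta)$, and their conditioning variables $S_j$ and $H_t$ as $Z_r$. For each $r$ take a Gaussian kernel $\mathcal K_r$ with any fixed bandwidth, and let $\mathcal H_r$ be its reproducing kernel Hilbert space. The estimating function
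\[
U(\beta)=\bigl(\rho_r(\beta)\,\mathcal K_r(Z_r,\cdot)\bigr)_r
\]
takes values in $\mathcal H=\bigoplus_r\mathcal H_r$. Let $\tilde\beta$ be any $\sqrt n$-consistent estimator, such as WCLS or the solution of $\Pn\sum_jF_jR_j(\beta)=0$. Put
\[
\hat\Omega=\Pn\,U(\tilde\beta)\otimes U(\tilde\beta),\qquad \hat D=-\Pn\,\partial_\beta U(\tilde\beta),\qquad \hat W=(\hat\Omega+\lambda_n)^{-1}.
\]
With $\top$ also denoting the adjoint, define
\begin{equation}\label{eq:est}
\hat V=(\hat D^\top\hat W\hat D)^{-1},\qquad \hat\beta=\tilde\beta+\hat V\hat D^\top\hat W\,\Pn U(\tilde\beta).
\end{equation}
The inverse exists with probability tending to one. Otherwise the definitions are arbitrary.

\begin{proposition}\label{prop:est}
Let $\lambda_n\to0$ and $n\lambda_n^3\to\infty$. At every law satisfying A1--A3,
\[
\sqrt n(\hat\beta-\beta^*)=\sqrt n\,\Pn\varphi^*+o_P(1),\qquad \hat V\to V^*\ \text{ in probability}.
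\]
In particular $\hat\beta$ is regular and attains the bound of Proposition~\ref{prop:bound}.
\end{proposition}

\noindent\underline{Remarks}
\begin{enumerate}
\item One tuning sequence, for example $\lambda_n=n^{-1/4}$, works for all laws. No sample splitting is used, and \eqref{eq:normal} need not have a solution.
\item The asymptotic variance is never larger than that of WCLS or of any other regular estimator. Wald intervals for $c^\top\beta$ based on $\hat V/n$ have asymptotically correct coverage whenever $c^\top V^*c>0$.
\end{enumerate}

\section{Other Responses and Estimated Treatment Probabilities}\label{sec:ext}

\citet{boruvka} also allow a parametric model for $p_t$, and \citet{cheng} allow a log link and nonlinear effect models. To cover these, let $\theta$ range over an open subset of $\R^p$ and collect all unknown parameters. The treatment probabilities are $p_t(H_t;\theta)$, the effects are $\gamma_j(S_j;\theta)$, and
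\[
R_j(\theta)=\xi_t(\theta)Y_{t+k}-I_t\gamma_j(S_j;\theta)\qquad\text{or}\qquad R_j(\theta)=\xi_t(\theta)Y_{t+k}\,e^{-A_t\gamma_j(S_j;\theta)}
\]
for the identity or log link, respectively. The model is again defined by \eqref{eq:restr}. For bounded $u=(u_r)$ write $g_u(\theta)=\sum_ru_r(Z_r)\rho_r(\theta)$ and $m(u)=-\E\,\partial_\theta g_u(\theta^*)$. Assume the following in a neighborhood of $\theta^*$.
\begin{enumerate}[label=E\arabic*,leftmargin=*]
\item When $I_t=1$, $p_t(H_t;\theta)$ is bounded away from $0$ and $1$ and has two bounded continuous derivatives in $\theta$.
\item One of the following holds.
\begin{enumerate}[label=(\alph*)]
\item The link is the identity, $\gamma_j=f_j^\top\theta$, responses range over $\R$, and $\E\Lambda^4<\infty$.
\item Responses range over a given bounded set, such as $\{0,1\}$. Each $\gamma_j$ is bounded and has two bounded continuous derivatives in $\theta$. Each $\Var(Y_\ell\mid G_{\ell-1})$ is bounded away from zero under $P$. Here we take $\Lambda=1$.
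\end{enumerate}
\item The parameter is identified, the slopes $m(u)$ span $\R^p$, and a $\sqrt n$-consistent $\tilde\theta$ is available.
\end{enumerate}
Let $\varphi_0$ be any vector of functions $g_u=g_u(\theta^*)$ whose slopes are the coordinate vectors, and define $\mathcal N$, $\varphi^*$ and $V^*$ as before.

\begin{proposition}\label{prop:gen}
Under E1--E3, Propositions~\ref{prop:bound} and~\ref{prop:est} hold with $\theta$ in place of $\beta$ and with \eqref{eq:var} replaced by
\begin{equation}\label{eq:vargen}
c^\top V^*c=\inf\{\E g_u^2:m(u)=c\}.
\end{equation}
If the treatment probabilities are known, \eqref{eq:var} holds as well.
\end{proposition}

\section{Implementation}

Computing \eqref{eq:est} requires one $n\times n$ linear solve. Let $\rho_{ri}$ and $q_{ri}$ be the values of $\rho_r$ and $-\partial_\beta\rho_r$ for participant $i$ at $\tilde\beta$. In the basic model $q_r=F_j$ for the residual $R_j$, and $q_r=0$ for $C_t$. With $\mathcal K_{rii'}=\mathcal K_r(Z_{ri},Z_{ri'})$, form the $n\times n$, $n\times p$ and $p\times p$ matrices
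\[
K_{ii'}=\sum_r\rho_{ri}\mathcal K_{rii'}\rho_{ri'},\qquad
B_{i\cdot}=\frac1n\sum_{r,i'}\rho_{ri}\mathcal K_{rii'}q_{ri'}^\top,\qquad
\Gamma=\frac1{n^2}\sum_{r,i,i'}q_{ri}\mathcal K_{rii'}q_{ri'}^\top .
\]
Then, with $\mathbf 1$ the vector of $n$ ones,
\begin{equation}\label{eq:closed}
\hat V=\lambda_n\{\Gamma-B^\top(K+n\lambda_n)^{-1}B\}^{-1},\qquad
\hat\beta=\tilde\beta+\hat VB^\top(K+n\lambda_n)^{-1}\mathbf 1 .
\end{equation}

\section{Size of the Efficiency Gain}\label{sec:gain}

In this section participants are always available, $k=1$ and $f_t=1$, so $\beta$ is a constant proximal effect. In both examples the $A_t$ are independent fair coins, there are no moderators, and $\zeta_1,\dots,\zeta_T$ are independent bounded errors with mean zero and variance $\sigma^2>0$, independent of the treatments.

The first example has carryover. Let $C_0=0$ and
\[
Y_{t+1}=C_t(\beta+2\vartheta C_{t-1}+\zeta_t).
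\]
A negative $\vartheta$ represents habituation. Here $e_t=\zeta_t$ and $\delta_t=2\vartheta C_{t-1}$, so \eqref{eq:lag1} gives $\Psi(d)=\sum_td_t\zeta_t$ and $V^*=\sigma^2/T$. The terms $e_t+\delta_t$ are uncorrelated. Their best linear combination is the one used by \citet{cheng}, and it has variance
\[
\{\sigma^{-2}+(T-1)/(\sigma^2+\vartheta^2)\}^{-1}.
\]
The ratio of this variance to $V^*$ tends to $1+\vartheta^2/\sigma^2$ as $T$ grows, and no weighting across occasions recovers the loss.

Much larger gains are possible when effects depend on past responses. For $\kappa>0$ define
\[
J_0=0,\qquad a_t=1+\kappa\sqrt{J_{t-1}},\qquad J_t=J_{t-1}+a_t^2 .
\]

\begin{proposition}\label{prop:gain}
Assume A1--A3 with any design and moderators, and suppose that $\E[e_t^2\mid S_t]\ge\sigma^2$ and $\E[\delta_t^2\mid S_t]\le\kappa^2\sigma^2$ for all $t$. Then
\[
V^*\ge\frac{\sigma^2}{J_T},\qquad\text{where}\qquad (1+\kappa^2)^{T-1}\le J_T\le\frac{(1+\kappa^2)^T}{(\sqrt{1+\kappa^2}-1)^2}.
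\]
Equality $V^*=\sigma^2/J_T$ holds in the trial
\begin{equation}\label{eq:extreme}
Y_{t+1}=C_t(\beta+\delta_t+\zeta_t),\qquad \delta_1=0,\qquad \delta_t=-\frac{\kappa}{\sqrt{J_{t-1}}}\sum_{u<t}a_u\zeta_u\quad(t\ge2),
\end{equation}
whose responses are bounded uniformly in $T$. In this trial, for $T\ge2$, the asymptotic variance is at least $\sigma^2/(T+\kappa^2)^2$ for the optimally weighted estimator of \citet{cheng}, and for WCLS and the estimator of \citet{shi} with a constant numerator probability.
\end{proposition}

In \eqref{eq:extreme} these estimators therefore lose a factor of at least $(1+\kappa^2)^{T-1}/(T+\kappa^2)^2$. Conversely, if also $\E e_t^2\le\sigma_+^2$, the plain average of the $e_t+\delta_t$ has variance at most $(\sigma_++\kappa\sigma)^2$, so it loses at most a constant times $J_T$. The base $1+\kappa^2$ is thus exact. The construction \eqref{eq:extreme} parallels the feedback code of \citet{sk}. Each of our two examples satisfies one of the working assumptions of \citet{cheng} and violates the other, so neither assumption can be dropped from their formula.

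\section{Discussion}

For continuous responses, the conditions that make WCLS asymptotically normal are enough to determine the efficiency bound and to attain it. Effect variation that the moderators leave unexplained acts as noise for existing estimators, but it can be a source of information.

Several limitations remain. Our limits are taken in $n$ with $T$ fixed. We have not studied finite-sample performance, and we make no claim that the gains of Section~\ref{sec:gain} are realized when $n$ is comparable to $T$. The estimator uses all of A1, so WCLS remains the natural choice when \eqref{eq:model} is intended only as an approximation. For responses restricted to a bounded set, our lower bound needs the variance condition in E2(b). Finally, we do not treat treatment probabilities that are entirely unknown.

\begin{thebibliography}{99}\small
\bibitem[Ai and Chen(2012)]{aichen} Ai, C. and Chen, X. (2012). The semiparametric efficiency bound for models of sequential moment restrictions containing unknown functions. \emph{J. Econometrics} 170, 442--457.
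\bibitem[Bahadur and Savage(1956)]{bahadur} Bahadur, R. R. and Savage, L. J. (1956). The nonexistence of certain statistical procedures in nonparametric problems. \emph{Ann. Math. Statist.} 27, 1115--1122.
\bibitem[Bennett and Kallus(2023)]{bennett} Bennett, A. and Kallus, N. (2023). The variational method of moments. \emph{J. R. Stat. Soc. B} 85, 810--841.
\bibitem[Boruvka et~al.(2018)]{boruvka} Boruvka, A., Almirall, D., Witkiewitz, K. and Murphy, S. A. (2018). Assessing time-varying causal effect moderation in mobile health. \emph{J. Amer. Statist. Assoc.} 113, 1112--1121. Numbering follows the 2016 arXiv version.
\bibitem[Carrasco and Florens(2000)]{carrasco} Carrasco, M. and Florens, J.-P. (2000). Generalization of GMM to a continuum of moment conditions. \emph{Econometric Theory} 16, 797--834.
\bibitem[Chamberlain(1987)]{chamberlain87} Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. \emph{J. Econometrics} 34, 305--334.
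\bibitem[Chamberlain(1992)]{chamberlain92} Chamberlain, G. (1992). Comment: Sequential moment restrictions in panel data. \emph{J. Bus. Econom. Statist.} 10, 20--26.
\bibitem[Cheng et~al.(2026)]{cheng} Cheng, Z., Bell, L. and Qian, T. (2026). Efficient and globally robust causal excursion effect estimation. \emph{Electron. J. Stat.} 20(2). arXiv:2311.16529.
\bibitem[Guo et~al.(2021)]{guo} Guo, F. R., Richardson, T. S. and Robins, J. M. (2021). Discussion of `Estimating time-varying causal excursion effects in mobile health with binary outcomes'. \emph{Biometrika} 108, 541--550.
\bibitem[Hristache and Patilea(2011)]{hristache} Hristache, M. and Patilea, V. (2011). Semiparametric efficiency bounds for seemingly unrelated conditional moment restrictions. arXiv:1111.6428.
\bibitem[Klasnja et~al.(2015)]{klasnja} Klasnja, P., Hekler, E. B., Shiffman, S., Boruvka, A., Almirall, D., Tewari, A. and Murphy, S. A. (2015). Microrandomized trials: An experimental design for developing just-in-time adaptive interventions. \emph{Health Psychology} 34, 1220--1228.
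\bibitem[Nabi et~al.(2026)]{nabi} Nabi, R., Guo, A. and Liu, L. (2026). Toward a semiparametric efficiency theory under equality constraints in nested Markov models. arXiv:2608.24602.
\bibitem[Qian et~al.(2021)]{qian} Qian, T., Yoo, H., Klasnja, P., Almirall, D. and Murphy, S. A. (2021). Estimating time-varying causal excursion effects in mobile health with binary outcomes. \emph{Biometrika} 108, 507--527.
\bibitem[Robins(1994)]{robins94} Robins, J. M. (1994). Correcting for non-compliance in randomized trials using structural nested mean models. \emph{Comm. Statist. Theory Methods} 23, 2379--2412.
\bibitem[Robins and Rotnitzky(1992)]{rr} Robins, J. M. and Rotnitzky, A. (1992). Recovery of information and adjustment for dependent censoring using surrogate markers. In \emph{AIDS Epidemiology}, 297--331. Birkh\"auser.
\bibitem[Schalkwijk and Kailath(1966)]{sk} Schalkwijk, J. P. M. and Kailath, T. (1966). A coding scheme for additive noise channels with feedback, I. \emph{IEEE Trans. Inform. Theory} 12, 172--182.
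\bibitem[Shi and Dempsey(2023)]{shi} Shi, J. and Dempsey, W. (2023). A meta-learning method for estimation of causal excursion effects to assess time-varying moderation. arXiv:2306.16297.
\bibitem[Steinwart and Christmann(2008)]{steinwart} Steinwart, I. and Christmann, A. (2008). \emph{Support Vector Machines}. Springer.
\bibitem[van der Vaart(1998)]{vdv} van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\end{thebibliography}

\newpage
\appendix
\section*{Supplementary Material}

Supplements~\ref{app:tangent} and~\ref{app:large} work in the setting of Section~\ref{sec:ext}. They prove Proposition~\ref{prop:gen}, and with it Propositions~\ref{prop:bound} and~\ref{prop:est}, which are case E2(a) with known $p_t$. Near $\theta^*$, each $\rho_r(\theta)$ and its first two derivatives are bounded by a constant times $\Lambda$. Expectations and the norms $\|\cdot\|_q$ refer to $P$ unless otherwise indicated.

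\section{The Tangent Space}\label{app:tangent}

Let $\mathcal T$ be the space of mean zero functions in $L_2(P)$ orthogonal to $\mathcal N$.

\subsection{Every Score Lies in $\mathcal T$}

Take a path with score $s$, and a function $\psi$ bounded by a multiple of $\Lambda$. By the Cauchy--Schwarz inequality and the moment bound, $\int\psi^2(\sqrt{dP_\eps}-\sqrt{dP})^2\to0$. Therefore
\[
\E_{P_\eps}\psi-\E\psi=\int\psi\,(\sqrt{dP_\eps}+\sqrt{dP})(\sqrt{dP_\eps}-\sqrt{dP})=\eps\E[\psi s]+o(\eps).
\]
Taking $\psi=1$ gives $\E s=0$. Taking $\psi$ to be $g_u$ and its derivatives, a Taylor expansion gives
\[
0=\E_{P_\eps}g_u(\theta_\eps)=\eps\E[g_us]+o(\eps)-\{m(u)+o(1)\}^\top(\theta_\eps-\theta^*).
\]
Applied to the coordinates of $\varphi_0$, this yields $\theta_\eps-\theta^*=\eps\E[\varphi_0s]+o(\eps)$. Applied when $m(u)=0$, it then yields $\E[g_us]=0$. Thus $s\in\mathcal T$, and $\E[\varphi_0s]=\E[\varphi^*s]$.

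\subsection{A Path That Obeys the Design}

Conversely, fix $s\in\mathcal T$. Put $b=\E[\varphi_0s]$ and $\theta_\eps=\theta^*+\eps b$. Since $g_u-m(u)^\top\varphi_0\in\mathcal N$, we have $\E[g_us]=m(u)^\top b$ for all bounded $u$. Equivalently,
\begin{equation}\label{eq:score}
\E[\rho_rs\mid Z_r]=-\E[\partial_\theta\rho_r\mid Z_r]^\top b\quad\text{for all } r.
\end{equation}
We will construct laws with score $s$ that satisfy \eqref{eq:restr} exactly at $\theta_\eps$. We say that a law \emph{obeys the design} if its treatment probabilities are $p_t(H_t;\theta_\eps)$.

Let $s_\ell=\E[s\mid H_\ell]-\E[s\mid G_{\ell-1}]$ for $\ell=1,\dots,T+1$. By \eqref{eq:score} for $C_t$, we have $\E[s\mid G_t]-\E[s\mid H_t]=\xi_t\,\partial_\theta p_t^\top b$. Hence
\[
s=\sum_\ell s_\ell+\sum_t\xi_t\,\partial_\theta p_t^\top b .
\]
Let $\tau=1/\{4(T+1)\eps\}$ in case (a) and $\tau=\eps^{-1/2}$ in case (b), and put
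\[
s^\eps=\sum_\ell\bigl(s_\ell1\{|s_\ell|\le\tau\}-\E[s_\ell1\{|s_\ell|\le\tau\}\mid G_{\ell-1}]\bigr).
\]
For small $\eps$ we have $|\eps s^\eps|\le1/2$. Also $\E s^\eps=0$ and $\E[s^\eps C_t\mid H_t]=0$ for all $t$. So $(1+\eps s^\eps)\,dP$ is a probability law with the same treatment probabilities as $P$. Writing $p_t(a\mid H_t;\theta)$ for the probability of treatment $a$, define $dP^0_\eps=w_\eps\,dP$ by
\[
w_\eps=(1+\eps s^\eps)\prod_t\frac{p_t(A_t\mid H_t;\theta_\eps)}{p_t(A_t\mid H_t;\theta^*)} .
\]
The product replaces the old treatment probabilities by the new ones, so $P^0_\eps$ is a probability law that obeys the design. By E1,
\begin{equation}\label{eq:w}
w_\eps-1-\eps s=\eps\Bigl(s^\eps-\sum_\ell s_\ell\Bigr)+O(\eps^2)(1+|s^\eps|).
\end{equation}
Thus $(w_\eps-1)/\eps\to s$ in $L_2(P)$. Since $\sqrt{w_\eps}-1=(w_\eps-1)/(1+\sqrt{w_\eps})$, the family $P^0_\eps$ has score $s$.

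It remains to correct the restrictions on $R_j$. For any square integrable $w$, \eqref{eq:score} and a Taylor expansion give
\begin{equation}\label{eq:viol}
\E[R_j(\theta_\eps)w\mid S_j]=\E[R_j(w-1-\eps s)\mid S_j]+\E[\{R_j(\theta_\eps)-R_j\}(w-1)\mid S_j]+O(\eps^2)\E[\Lambda\mid S_j].
\end{equation}
We make the corrections in the order $\ell=2,\dots,T+1$. Step $\ell$ starts from a law $Q$ that obeys the design and satisfies the restrictions with $t+k<\ell$. It leaves the law of $G_{\ell-1}$ unchanged, and so preserves those restrictions. It removes the errors
\[
v_j=\E_Q[R_j(\theta_\eps)\mid S_j],\qquad j\in\mathcal J_\ell=\{(k,t):t+k=\ell\}.
\]
Each $v_j$ vanishes when $I_t=0$, and distinct members of $\mathcal J_\ell$ have distinct $t$. In the next two subsections $C_t$ and $\xi_t$ are evaluated at $\theta_\eps$. Under any law that obeys the design,
\begin{equation}\label{eq:biorth}
\E_Q[\xi_tC_{t'}\,x(H_{t'})\mid H_t]=I_t\,x(H_t)\,1\{t'=t\}
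\end{equation}
for integrable $x$. For $t'\ne t$ this follows by conditioning on the history at the later of the two times.

\subsection{Correction in Case (a)}

As in the argument of \citet{bahadur}, we move a mean by changing the response on a rare event. The event must have probability $o(\eps^2)$, so that the score is unchanged, while fourth moments must stay bounded. The following estimate makes both possible.

We have $\E[|s_\ell|^{4/3}1\{|s_\ell|>\tau\}]\le\tau^{-2/3}\E[s_\ell^21\{|s_\ell|>\tau\}]=o(\eps^{2/3})$. By \eqref{eq:w}, $\|w_\eps-1-\eps s\|_{4/3}=o(\eps^{3/2})$. H\"older's inequality in \eqref{eq:viol} now gives
\begin{equation}\label{eq:L1}
\sup_{|d|\le1}\bigl|\E_{P^0_\eps}[d(S_j)R_j(\theta_\eps)]\bigr|=o(\eps^{3/2}).
\end{equation}
We maintain, from step to step, the two properties
\begin{equation}\label{eq:inv}
\int|dQ-dP^0_\eps|=o(\eps^2),\qquad \E_Q\Lambda^4=O(1).
\end{equation}
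They hold initially for $Q=P_\eps^0$, because $w_\eps\le2$ for small $\eps$. By H\"older's inequality they imply $\int\Lambda\,|dQ-dP^0_\eps|=o(\eps^{3/2})$. Combined with \eqref{eq:L1}, this gives $\E_Q|v_j|=o(\eps^{3/2})$. Jensen's inequality gives $\E_Qv_j^4=O(1)$. The function
\[
\Delta=-\sum_{j\in\mathcal J_\ell}C_tv_j
\]
depends only on $G_{\ell-1}$, and it satisfies $\alpha=\E_Q|\Delta|=o(\eps^{3/2})$ and $\E_Q\Delta^4=O(1)$. If $\alpha=0$, leave $Q$ unchanged. Otherwise set $L=\alpha^{-1/3}$ and $\pi=\min(1,|\Delta|/L)$.

Draw $O$ from $Q$ and, using an independent uniform variable, select it with probability $\pi$. On a selected trajectory replace $Y_\ell$ by $Y_\ell+\Delta/\pi$. On the same trajectory, for every $t\ge\ell$, replace $X_t$ by a fixed value with $I_t=0$ and set $A_t=0$. Call the resulting law $Q'$.

The law of $G_{\ell-1}$ is unchanged. The design is still obeyed at $t\ge\ell$: on selected trajectories this holds by construction, and the others contribute $\E_Q[(1-\pi)h(H_t)C_t]=0$ for every bounded $h$. The conditional mean of $Y_\ell$ given $G_{\ell-1}$ increases by exactly $\Delta$. So by \eqref{eq:biorth}, for $j\in\mathcal J_\ell$,
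\[
\E_{Q'}[R_j(\theta_\eps)\mid S_j]=v_j+\E_Q[\xi_t\Delta\mid S_j]=0 .
\]
Next,
\[
\int|dQ'-dQ|\le2\E_Q\pi\le2\alpha/L=2\alpha^{4/3}=o(\eps^2).
\]
On a selected trajectory $\Lambda$ increases by at most $|\Delta|/\pi=\max(L,|\Delta|)$. Therefore
\[
\E_{Q'}\Lambda^4\le8\E_Q\Lambda^4+8\E_Q[|\Delta|\max(L,|\Delta|)^3]\le8\{\E_Q\Lambda^4+\alpha L^3+\E_Q\Delta^4\}=O(1).
\]
Thus $Q'$ satisfies \eqref{eq:inv}.

After the last step we have a law $P_\eps$ that satisfies \eqref{eq:restr} at $\theta_\eps$. Since $\int(\sqrt{dP_\eps}-\sqrt{dP^0_\eps})^2\le\int|dP_\eps-dP^0_\eps|=o(\eps^2)$, its score is $s$. Second moments of the $F_j$ converge by uniform integrability, so the invertibility in A3 is inherited for small $\eps$.

For Remark~5 of Section~\ref{sec:bound}, run the same argument with $\Lambda=1+|\Lambda_X|+\sum_\ell|Y_\ell|$. On a selected trajectory keep all the $X_t$ and all other responses, and redraw $A_\ell,\dots,A_T$ in turn from the design, using the modified histories and fresh uniform variables. The design is obeyed, and $\Lambda$ again increases by at most $|\Delta|/\pi$. Nothing else changes.

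\subsection{Correction in Case (b)}

Now we maintain the properties that $w=dQ/dP$ satisfies $\|w-1\|_\infty\to0$ and $(w-1)/\eps\to s$ in $L_2(P)$. They hold for $w_\eps$. Call a family of functions \emph{small} if it is $o(1)$ in $L_\infty$ and $o(\eps)$ in $L_2$. Because $w\in[1/2,2]$ eventually, it does not matter whether $P$ or $Q$ is used here. Each $v_j=\E[R_j(\theta_\eps)w\mid S_j]/\E[w\mid S_j]$ is small: the $L_\infty$ bound follows from $\E[R_j\mid S_j]=0$, and the $L_2$ bound from \eqref{eq:viol}.

The coefficient $\chi_j$ of $Y_\ell$ in $R_j(\theta_\eps)$ is a bounded function of $G_t$, equal to $\xi_t$ or $\xi_te^{-A_t\gamma_j}$. We seek $\Delta=\sum_{j\in\mathcal J_\ell}C_tx_j(S_j)$ such that
\[
\E_Q[\chi_j\Delta\mid S_j]=-v_j\quad\text{for all } j\in\mathcal J_\ell .
\]
In equation $j$, the terms of $\Delta$ from occasions after $t$ contribute zero. On $\{I_t=1\}$ the coefficient of $x_j$ is $1$ or $\E_Q[(1-p_t)e^{-\gamma_j}+p_t\mid S_j]$, which is bounded away from zero. On $\{I_t=0\}$ both sides vanish, and we take $x_j=0$. The system can therefore be solved in increasing order of $t$, and the solutions are small.

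Multiply $dQ$ by
\[
1+\Delta\,\frac{Y_\ell-\E_Q[Y_\ell\mid G_{\ell-1}]}{\Var_Q(Y_\ell\mid G_{\ell-1})}.
\]
The denominator is at least a quarter of $\Var(Y_\ell\mid G_{\ell-1})$, because $w\in[1/2,2]$. So the factor is one plus a small function, and the two properties of $w$ persist. The factor depends only on $H_\ell$ and has conditional mean one given $G_{\ell-1}$. It therefore preserves both the law of $G_{\ell-1}$ and the design. It increases the conditional mean of $Y_\ell$ by $\Delta$, which removes the errors $v_j$. After the last step we have a path with score $s$, consisting of laws equivalent to $P$.

\subsection{The Bound}

The scores thus form the linear space $\mathcal T$. The parameter has derivative $s\mapsto\E[\varphi^*s]$, and the coordinates of $\varphi^*$ belong to $\mathcal T$. In this situation the convolution theorem \citep[Theorem~25.20]{vdv} states that every regular limit law is $\mathrm N(0,\E\varphi^*\varphi^{*\top})$ convolved with another law.

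The functions $g_u$ with $m(u)=c$ are dense in $c^\top\varphi^*+\mathcal N$. By orthogonality each of them satisfies
\begin{equation}\label{eq:pyth}
\|g_u-c^\top\varphi^*\|_2^2=\E g_u^2-c^\top V^*c .
\end{equation}
This proves \eqref{eq:vargen}.

If the $p_t$ are known, the slope of $u=(d,h)$ does not depend on $h$. The closure of $\{h_t(H_t)C_t\}$ is the space of square integrable functions of $G_t$ with conditional mean zero given $H_t$. These spaces are orthogonal for different $t$, and the projection of $g$ on the $t$th is $\E[g\mid G_t]-\E[g\mid H_t]$. Hence $\inf_h\E g_{d,h}^2=\E\Psi(d)^2$, which proves \eqref{eq:var}.\qed

\section{Large Sample Properties}\label{app:large}

Write $\lambda=\lambda_n$, $U=U(\theta^*)$, $\Omega=\E\,U\otimes U$ and $D=-\E\,\partial_\theta U(\theta^*)$. An element $u\in\mathcal H$ is a list of bounded functions, and
\[
\langle u,U\rangle=g_u,\qquad \langle u,\Omega u\rangle=\E g_u^2,\qquad D^\top u=m(u).
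\]

\subsection{Approximation}

The space of a Gaussian kernel is dense in $L_2(\mu)$ for every finite Borel measure $\mu$ \citep[Theorem~4.63]{steinwart}. Apply this with $\mu(\cdot)=\E[\Lambda^21\{Z_r\in\cdot\}]$. It follows that for any bounded $u$, both $g_u$ and $m(u)$ can be approximated simultaneously by elements of $\mathcal H$. By E3, $D^\top$ is then onto, so $D^\top D$ is invertible. A small error in the slope can be removed by adding a small element of the range of $D$. Thus the infimum in \eqref{eq:vargen} may be taken over $\mathcal H$.

Fix $c$, and let $u_\lambda$ minimize $\langle u,(\Omega+\lambda)u\rangle$ subject to $D^\top u=c$. The minimum is at least $c^\top V^*c$. Comparison with any fixed feasible $u$ shows that it tends to $c^\top V^*c$ as $\lambda\to0$. With \eqref{eq:pyth}, we conclude that
\begin{equation}\label{eq:approx}
\langle u_\lambda,(\Omega+\lambda)u_\lambda\rangle\to c^\top V^*c,\qquad \|u_\lambda\|=O(\lambda^{-1/2}),\qquad \|g_{u_\lambda}-c^\top\varphi^*\|_2\to0 .
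\end{equation}

\subsection{Sampling Error}

Since $\E\Lambda^4<\infty$, the Hilbert--Schmidt norm of $U\otimes U$ has a finite second moment. Together with $\tilde\theta-\theta^*=O_P(n^{-1/2})$ and the bounds on the derivatives, this gives
\[
\|\hat\Omega-\Omega\|+\|\hat D-D\|=O_P(n^{-1/2})
\]
in operator norm. The sample counterpart of $u_\lambda$ is $\hat u=\hat W\hat D\hat Vc$. It minimizes $\langle u,(\hat\Omega+\lambda)u\rangle$ subject to $\hat D^\top u=c$, and the minimum is $c^\top\hat Vc$.

We compare the two minimizers in a way that does not require $V^*$ to be invertible. Put
\[
u_0=D(D^\top D)^{-1}c,\qquad \Pi=\mathrm{Id}-D(D^\top D)^{-1}D^\top,\qquad \Sigma=\Pi\Omega\Pi,\qquad y=\Pi\Omega u_0 .
\]
Their sample versions, marked by hats, differ from them by $O_P(n^{-1/2})$. Feasible points have the form $u_0+x$ with $x=\Pi x$, and such $x$ are orthogonal to $u_0$. Minimizing over $x$ gives
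\[
u_\lambda=u_0+x,\quad x=-(\Sigma+\lambda)^{-1}y,\qquad\quad \hat u=\hat u_0+\hat x,\quad \hat x=-(\hat\Sigma+\lambda)^{-1}\hat y .
\]
Consequently
\[
\hat x-x=-(\hat\Sigma+\lambda)^{-1}\{\hat y-y+(\hat\Sigma-\Sigma)x\}.
\]
Since $\|(\hat\Sigma+\lambda)^{-1}\|\le\lambda^{-1}$ and $\|x\|\le\|u_\lambda\|=O(\lambda^{-1/2})$,
\begin{equation}\label{eq:stab}
\|\hat u-u_\lambda\|=O_P(n^{-1/2}\lambda^{-3/2})=o_P(1).
\end{equation}

By \eqref{eq:est}, the identity $\hat D^\top\hat u=c$ and a Taylor expansion,
\[
c^\top(\hat\theta-\theta^*)=\langle\hat u,\ \Pn U(\tilde\theta)+\hat D(\tilde\theta-\theta^*)\rangle=\langle\hat u,\Pn U\rangle+O_P(n^{-1}\lambda^{-1/2}).
\]
The remainder is $o_P(n^{-1/2})$. Because $\E\|\sqrt n\,\Pn U\|^2=\E\|U\|^2<\infty$, \eqref{eq:stab} lets us replace $\hat u$ by $u_\lambda$. The function $g_{u_\lambda}-c^\top\varphi^*$ is nonrandom and has mean zero, so \eqref{eq:approx} and Chebyshev's inequality give
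\[
\sqrt n\,c^\top(\hat\theta-\theta^*)=\sqrt n\,\Pn g_{u_\lambda}+o_P(1)=\sqrt n\,\Pn c^\top\varphi^*+o_P(1).
\]
An estimator that is asymptotically linear with the efficient influence function is regular \citep[Lemma~25.23]{vdv}.

For the variance estimator,
\[
c^\top\hat Vc=\|(\Omega+\lambda)^{1/2}\hat u\|^2+O_P(n^{-1/2}\lambda^{-1})\to c^\top V^*c
\]
in probability, by \eqref{eq:approx}, \eqref{eq:stab} and the boundedness of $\Omega$. As $c$ was arbitrary, the proof is complete.\qed

\subsection{Closed Form}

Let $M:\mathcal H\to\R^n$ map $u$ to $(\langle u,U_i(\tilde\beta)\rangle)_i$. Then $\hat\Omega=M^\top M/n$, $\Pn U(\tilde\beta)=M^\top\mathbf 1/n$, $K=MM^\top$, $B=M\hat D$ and $\Gamma=\hat D^\top\hat D$. Direct multiplication verifies that
\[
\hat W=\lambda^{-1}\{\mathrm{Id}-M^\top(K+n\lambda)^{-1}M\},\qquad \hat WM^\top/n=M^\top(K+n\lambda)^{-1}.
\]
Substituting these in \eqref{eq:est} gives \eqref{eq:closed}.

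\section{Efficient Instruments and Maximal Information}

Let $\mathcal L$ be the space of mean zero $s\in L_2(P)$ with $\E[sC_t\mid H_t]=0$ for all $t$. We have seen that $\Psi(d)$ is the projection of $g_{d,0}$ on $\mathcal L$.

\subsection{Proof of Proposition~\ref{prop:instr}}

Let $\mathcal D$ be the Hilbert space of lists $(d_j(S_j))_j$ of square integrable functions that vanish when $I_t=0$. Since $\E[R_j^2\mid S_j]$ is bounded, $\Psi:\mathcal D\to\mathcal L$ is a bounded operator, with adjoint $\Psi^\top s=(\E[R_js\mid S_j])_j$.

We show that the adjoint is onto. Given $v\in\mathcal D$, define recursively for $\ell=2,\dots,T+1$
\[
x_j=v_j-\E\Bigl[R_j\sum_{\ell'<\ell}s_{\ell'}\Bigm|S_j\Bigr]\quad(j\in\mathcal J_\ell),\qquad
s_\ell=\frac{Y_\ell-\E[Y_\ell\mid G_{\ell-1}]}{\Var(Y_\ell\mid G_{\ell-1})}\sum_{j\in\mathcal J_\ell}C_tx_j ,
\]
with $s_1=0$. By the two added conditions and induction, each $x_j$ is square integrable and each $s_\ell$ lies in $\mathcal L$. For $j\in\mathcal J_\ell$, \eqref{eq:biorth} gives $\E[R_js_\ell\mid S_j]=x_j$, whereas $\E[R_js_{\ell'}\mid S_j]=0$ for $\ell'>\ell$. Hence $\Psi^\top\sum_\ell s_\ell=v$.

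It follows that $\Psi$ is bounded below and $\Psi^\top\Psi$ is invertible. So \eqref{eq:normal}, which reads $\Psi^\top\Psi d^*=(F_j)_j$ coordinatewise, has a unique solution.

By \eqref{eq:normal}, $\E[\Psi(d^*)g_{d,h}]=m(d)$ for all bounded $d$ and $h$. Thus $\Psi(d^*)$ is orthogonal to $\mathcal N$, and $\E[\Psi(d^*)\varphi^{*\top}]$ is the identity matrix. The coordinates of $\Psi(d^*)$ lie in the closure of the functions $g_{d,h}$, which is $\operatorname{span}(\varphi^*)\oplus\mathcal N$. Therefore $\Psi(d^*)$ is a matrix multiple of $\varphi^*$, and the matrix must be $(V^*)^{-1}$. Finally $(V^*)^{-1}=\E[\Psi(d^*)\Psi(d^*)^\top]=\E\sum_jd_j^*F_j^\top$.\qed

\subsection{Proof of Proposition~\ref{prop:gain}}

Put $s^{(0)}=0$ and
\[
x_t=1-\E[\delta_ts^{(t-1)}\mid S_t],\qquad s^{(t)}=s^{(t-1)}+\frac{x_te_t}{\E[e_t^2\mid S_t]} .
\]
The $t$th increment is a function of $H_{t+1}$ with conditional mean zero given $G_t$. So the increments are orthogonal, $s=s^{(T)}$ lies in $\mathcal L$, and
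\[
\E[R_ts\mid S_t]=\E[\delta_ts^{(t-1)}\mid S_t]+x_t=1 .
\]
The conditional Cauchy--Schwarz inequality gives $\|x_t\|_2\le1+\kappa\sigma\|s^{(t-1)}\|_2$. Hence
\[
\sigma^2\|s^{(t)}\|_2^2\le\sigma^2\|s^{(t-1)}\|_2^2+(1+\kappa\sigma\|s^{(t-1)}\|_2)^2,
\]
and $\sigma^2\|s\|_2^2\le J_T$ by induction. If $m(d)=1$, then $1=\E[\Psi(d)s]\le\|\Psi(d)\|_2\|s\|_2$. By \eqref{eq:var}, $V^*\ge\sigma^2/J_T$. The bounds on $J_T$ follow from $J_1=1$ and
\[
(1+\kappa^2)J_{t-1}\le J_t\le\bigl(\sqrt{(1+\kappa^2)J_{t-1}}+1\bigr)^2 .
\]

Now consider \eqref{eq:extreme}. Here $\xi_tC_t=1$, so $R_t=\delta_t+\zeta_t$. By induction $\zeta_1,\dots,\zeta_{t-1}$ can be recovered from $H_t$. Thus $\delta_t=\E[R_t\mid H_t]$ and $e_t=\zeta_t$, as the notation suggests. Also $\E\delta_t=0$, and $\E\delta_t^2=\kappa^2\sigma^2$ for $t\ge2$, so the hypotheses hold. The responses are bounded uniformly in $T$ because $a_u/\sqrt{J_{t-1}}\le(1+\kappa^2)^{-(t-1-u)/2}$.

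The errors are independent of the treatments, so $\Psi(d)=\sum_td_tR_t$. The map from $(\zeta_t)$ to $(R_t)$ is triangular with unit diagonal. Hence $s=\sigma^{-2}\sum_ta_t\zeta_t$ equals $\Psi(d)$ for some constants $d_t$. Since $\E[R_ts]=a_t-\kappa\sqrt{J_{t-1}}=1$ for every $t$,
\[
m(d)=\sum_td_t=\E s^2=J_T/\sigma^2 .
\]
Rescaling $d$ to have slope one gives $V^*\le\sigma^2/J_T$, and so equality holds.

Finally, an estimator with influence function $g_{d,h}$, for constants $d_t$ summing to one, has variance at least $\E\Psi(d)^2\ge d_T^2\sigma^2$, because $\zeta_T$ occurs only in $R_T$. For WCLS and the estimator of \citet{shi} with a constant numerator probability, $d_T=1/T$. The weights of \citet{cheng} are proportional to $1/\E R_t^2$, which gives $d_T=1/(T+\kappa^2)$.\qed

\end{document}
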